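\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise Weyl laws in the full range]{Sharp pointwise Weyl laws for singular potentials on closed manifolds: the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ have a singularity $d_g(x,x_0)^{-2+\eta}$ on a closed manifold of dimension $n\ge2$. Huang and Zhang showed that on the flat torus, for $0<\eta<1$, the error in the pointwise Weyl law for $-\Delta_g+V$ has order $\la^{n-\eta}$. They asked about other manifolds and about the range $0<\eta<2$. We answer both questions. On every closed manifold and for every $0<\eta<2$, the error is at least a constant times $\la^{n-\eta}$, and it has exactly this order if and only if the error for the Laplacian is $O(\la^{n-\eta})$. We also find the leading term of the perturbation, on every manifold when $\eta<1$ and on $\T^n$ for all $\eta<2$. The expected range $0<\eta<2$ turns out to be correct on $\T^n$ for $n\ge4$, equivalent to the sphere conjecture for $n=3$, and false for $n=2$. Finally, we show that the error $o(\la^n)$ for Kato potentials admits no rate at all.
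\end{abstract}
\maketitle

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$. Write $H^0=-\Delta_g$ and $P^0=\sqrt{H^0}$, and let $E_0(\la,x)=\one_{[0,\la]}(P^0)(x,x)$ be the spectral function on the diagonal. By the work of Avakumovi\'c \cite{Av}, Levitan \cite{Le} and H\"ormander \cite{Ho},
\begin{equation}\label{weyl}
R_0(\la,x):=E_0(\la,x)-c_n\la^n=O(\la^{n-1})
\end{equation}
uniformly in $x$. Here $c_n=(2\pi)^{-n}\omega_n$, and $\omega_n$ is the volume of the unit ball. Round spheres attain this bound. It improves to $o(\la^{n-1})$ if the curvature is nonpositive \cite{Be}, or if the directions of geodesic loops at each point form a null set \cite{SZ}.

On $\T^n=\R^n/2\pi\mathbb Z^n$ we have $R_0(\la,x)=(2\pi)^{-n}r_n(\la)$, where
\[r_n(\la)=\#\{j\in\mathbb Z^n:|j|\le\la\}-\omega_n\la^n.\]
It is known that $r_n(\la)=O(\la^{\beta_n+\sigma})$ for all $\sigma>0$, with
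\begin{equation}\label{lattice}
\beta_n=n-2\ \ (n\ge4),\qquad \beta_3=\tfrac{21}{16},\qquad \beta_2=\tfrac{131}{208};
\end{equation}
see \cite{IKKN,HB,Hu}. The sphere conjecture and the circle conjecture assert that one can take $\beta_3=1$ and $\beta_2=\frac12$. Hardy \cite{Ha} proved that $r_2(\la)$ is not $O(\la^{1/2})$.

Now let $H_V=-\Delta_g+V$, with $V$ real and in the Kato class $\K(M)$. This means that
\[\lim_{\delta\to0}\sup_x\int_{d_g(x,y)<\delta}W_n(d_g(x,y))|V(y)|\,dy=0,\]
where $W_n(r)=r^{2-n}$ for $n\ge3$ and $W_2(r)=\log(2+r^{-1})$. The operator $H_V$ has eigenvalues $\nu_1\le\nu_2\le\cdots$ and an orthonormal basis of real continuous eigenfunctions $e_k$ (see \cite{Si,St}). We do not assume that it is positive. Put
\begin{gather*}
E_V(\la,x)=\sum_{\nu_k\le\la^2}e_k(x)^2,\qquad R_V(\la,x)=E_V(\la,x)-c_n\la^n,\\
R_V^*(\la)=\sup_{1\le\mu\le\la}\ \sup_{x\in M}|R_V(\mu,x)|.
\end{gather*}
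Huang and Sogge \cite{HS} showed that the integral of $R_V$ over $M$ is $O(\la^{n-1})$. Pointwise the situation is different. Frank and Sabin \cite{FS} for $n=3$, and Huang and Zhang \cite{HZ1} for all $n$, proved that $R_V=o(\la^n)$ uniformly. The latter paper also gives $R_V=O(\la^{n-1})$ for $V\in L^n(M)$, and indicates the bound $O(\la^{n-2+n/p})$ for $V\in L^p(M)$ with $n/2<p<n$. Our starting point is the following sharpness result.

\begin{theorem}[Huang--Zhang \cite{HZ2}]\label{old}
Let $M=\T^n$, $0<\eta<1$ and $V=\rho(d_g(\cdot,x_0))\,d_g(\cdot,x_0)^{-2+\eta}$, where $\rho$ is a smooth cutoff with $\rho(0)\ne0$. Then $|R_V(\la,x_0)|\gs\la^{n-\eta}$ and $\sup_x|R_V(\la,x)|\approx\la^{n-\eta}$.
\end{theorem}

For $n=3$ and $0<\eta<1$, Frank and Sabin \cite{FS} had treated all manifolds and identified the term of size $\la^{3-\eta}$. In \cite{HZ2} it is noted that the projection bounds of \cite{BHSS} extend the two-sided estimate on tori to $\eta<4/3$. Three problems are left there: general manifolds, the expected range $0<\eta<2$ on tori, and potentials at the logarithmic edge of the Kato class. We solve all three.

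We consider the potentials
\begin{equation}\label{V}
V=\gamma\,d_g(\cdot,x_0)^{-2+\eta}+V_0,\qquad 0<\eta<2,\quad V_0\in L^q(M),\quad q=\frac n{2-\eta},
\end{equation}
where $\gamma\ne0$ and $V_0$ are real. They include those of Theorem \ref{old}, with $\gamma=\rho(0)$.

\begin{theorem}\label{order}
Let $M$ be any closed manifold as above, and let $V$ be as in \eqref{V}. For all large $\la$,
\begin{equation}\label{lower}
\sup_{x\in M}|R_V(\la,x)|\gs\la^{n-\eta}
\end{equation}
and
\begin{equation}\label{twosided}
\la^{n-\eta}+R_0^*(\la/2)\ls R_V^*(\la)\ls\la^{n-\eta}+R_0^*(2\la).
\end{equation}
In particular, $\sup_x|R_V(\la,x)|\approx\la^{n-\eta}$ if and only if $\sup_x|R_0(\la,x)|=O(\la^{n-\eta})$. This holds on every manifold when $0<\eta\le1$.
\end{theorem}

To state the asymptotics, let $C_{n,\eta}>0$ be the constant for which $|y|^{-2+\eta}$ has Fourier transform $C_{n,\eta}|\xi|^{-n+2-\eta}$. For $y\in\R^n$ set
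\begin{equation}\label{Phi}
\Phi(|y|)=\frac{C_{n,\eta}}{(2\pi)^{2n}}\iint\frac{\one_{|\zeta|\le1}-\one_{|\xi|\le1}}{|\xi|^2-|\zeta|^2}\,\frac{e^{i(\xi-\zeta)\cdot y}}{|\xi-\zeta|^{n-2+\eta}}\,d\xi\,d\zeta.
\end{equation}
This is the Euclidean linear (Lindhard) response to $|y|^{-2+\eta}$. We shall see that $\Phi$ is continuous, vanishes at infinity, and satisfies
\begin{equation}\label{Phi0}
|\Phi|\le\Phi(0)=\frac{2^{\eta-2}\,\Gamma(\frac\eta2)^2\,\Gamma(\frac{n-2+\eta}2)}{(4\pi)^{n/2}\,\Gamma(\eta)\,\Gamma(\frac n2)\,\Gamma(1+\frac{n-\eta}2)}.
\end{equation}

\begin{theorem}\label{asym}
Let $V$ be as in \eqref{V}. Assume that, uniformly for $x\in M$ and $0\le\delta\le\la$,
\begin{equation}\label{W}
\one_{[\la,\la+\delta]}(P^0)(x,x)\le C\delta\la^{n-1}+o(\la^{n-\eta}).
\end{equation}
Then, uniformly in $x$,
\begin{equation}\label{profile}
R_V(\la,x)=R_0(\la,x)-\gamma\la^{n-\eta}\,\Phi(\la d_g(x,x_0))+o(\la^{n-\eta}).
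\end{equation}
If $\sup_x|R_0(\la,x)|=o(\la^{n-\eta})$, then \eqref{W} holds, and
\begin{equation}\label{sim}
R_V(\la,x_0)\sim-\gamma\Phi(0)\la^{n-\eta},\qquad \sup_{x}|R_V(\la,x)|\sim|\gamma|\Phi(0)\la^{n-\eta}.
\end{equation}
\end{theorem}

Thus \eqref{sim} holds on every manifold when $\eta<1$. It holds for the Coulomb exponent $\eta=1$ under the hypotheses of \cite{Be} or \cite{SZ}. It holds for all $\eta<2$ on every flat torus of dimension $n\ge5$, since there $R_0=O(\la^{n-2})$ by G\"otze \cite{Go}. For the square torus we have the following answer.

\begin{corollary}\label{torus}
Let $M=\T^n$ and let $V$ be as in \eqref{V}.
\begin{enumerate}
\item Formula \eqref{profile} holds for all $n\ge2$ and all $0<\eta<2$.
\item The relations \eqref{sim} hold for $0<\eta<2$ if $n\ge4$, for $0<\eta<\frac{27}{16}$ if $n=3$, and for $0<\eta<\frac{285}{208}$ if $n=2$.
\item For $n=3$, the estimate $\sup_x|R_V|\approx\la^{n-\eta}$ holds for all $\eta<2$ if and only if the sphere conjecture is true. For $n=2$, it is false for every $\eta\ge\frac32$, and it holds for all $\eta<\frac32$ if and only if the circle conjecture is true.
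\end{enumerate}
\end{corollary}

The lattice point bounds in the recent preprints \cite{BK,CGZZ} raise the last two endpoints in (2) to $\frac{71}{42}$ and $\frac{461}{335}$.

\begin{remark}\rm
Hypothesis \eqref{W} cannot be dropped when $\eta\ge1$. On the round sphere, take $V\ge1$ and let $\la^2$ be an eigenvalue of $H^0$. The min-max principle gives $\int_M(E_0-E_V)\,dx\gs\la^{n-1}$, whereas \eqref{profile} would make this integral $o(\la^{n-\eta})$.
\end{remark}

For a general Kato potential, the role of $\la^{-\eta}$ is played by the modulus
\[\kappa_V(\la)=\sup_x\ \la^{n-2}\int_{d_g(x,y)<1/\la}W_n(\la d_g(x,y))|V(y)|\,dy,\]
which tends to zero as $\la\to\infty$.

\begin{theorem}\label{kato}
Let $0\ne V\in\K(M)$ and $\kappa=\kappa_V(\la)$. For large $\la$,
\[\sup_x|R_V(\la,x)|\ls\la^n\kappa\log(1/\kappa)+R_0^*(2\la).\]
If $V$ does not change sign, then $\la^n\kappa\ls R_V^*(C\la)+R_0^*(C\la)$ for some constant $C$.
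\end{theorem}

At the endpoint $\eta=0$ we again obtain exact asymptotics. Let $\ell>0$ be continuous on $(0,\infty)$ and slowly varying at $0$, that is, $\ell(ar)/\ell(r)\to1$ as $r\to0$ for each $a>0$. Put
\[L(\la)=\frac1{n-2}\int_0^{1/\la}\ell(r)\frac{dr}r\ \ (n\ge3),\qquad L(\la)=\int_0^{1/\la}\ell(r)\log\frac1{\la r}\,\frac{dr}r\ \ (n=2).\]

\begin{theorem}\label{border}
Assume that $L$ is finite. Let $V$ be bounded away from $x_0$, with $V(x)\sim\gamma d^{-2}\ell(d)$ as $d=d_g(x,x_0)\to0$, where $\gamma\ne0$. Then $V\in\K(M)$ and
\[R_V(\la,x_0)\sim-2\gamma c_n\la^nL(\la),\qquad\sup_x|R_V(\la,x)|\approx\la^nL(\la).\]
Consequently, for every positive function $\omega(\la)\to0$ there is $V\in\K(M)$ with $|R_V(\la,x_0)|\ge\omega(\la)\la^n$ for all large $\la$.
\end{theorem}

For example, let $n\ge3$, $\alpha>1$ and $1/\ell(r)=\log_1(1/r)\cdots\log_{k-1}(1/r)\,(\log_k(1/r))^\alpha$ near $0$, where $\log_k$ is the $k$-fold iterated logarithm. Then the error has order $\la^n(\log_k\la)^{1-\alpha}$. This confirms the prediction made in \cite{HZ2} and determines the exponent. We do not determine the next term in \eqref{profile}, nor whether the logarithm in Theorem \ref{kato} is needed.

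The proof in \cite{HZ2} expands the wave kernel in the exponential basis of the torus. We work instead with the bounded operators $e^{-H_V/\la^2}$ and $e^{-H^0/\la^2}$, whose difference is small. We compare their resolvents and return to the sharp spectral cutoff by Pleijel's formula \cite{Pl}, a classical tool for such remainder estimates (see \cite{AK}). The geometry enters through the spectral window bounds of only one of the two operators, and either one will do. This symmetry gives the equivalence in Theorem \ref{order}. The idea of running a symmetric perturbation argument on Gaussian heat kernel bounds alone is due to Huang, Wang and Zhang \cite{HWZ}, who used it for the integrated law. The lower bound \eqref{lower} has another source. Eigenfunctions have a cusp at $x_0$, as in Kato's theorem \cite{Ka}. This cusp is visible at frequencies much larger than $\la$, where the smooth part of the spectral function cannot cancel it.

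Section 1 deduces Theorems \ref{order} and \ref{asym} and Corollary \ref{torus} from two propositions, which are proved in Sections 2 and 3. Section 4 treats Theorems \ref{kato} and \ref{border}. The parameter $\la$ is always large. Implicit constants may depend on $M$ and $V$, but not on $\la$ or on points of $M$. We write $A\sim B$ if $A/B\to1$, and $A\approx B$ if $A\ls B\ls A$.

\section{Proof of Theorems \ref{order} and \ref{asym}}

\subsection{Heat kernel estimates}
Let $p_t^V$ be the kernel of $e^{-tH_V}$, and let $\bar p_t(r)=(4\pi t)^{-n/2}e^{-r^2/4t}$. We use the following known facts.

\begin{lemma}[\cite{LY,Si,St,BGV}]\label{heat}
Let $V\in\K(M)$, $0<t\le1$ and $d=d_g(x,y)$. The kernel $p_t^V$ is continuous and symmetric, and for some $c>0$,
\begin{gather}
0\le p_t^V(x,y)\ls t^{-n/2}e^{-cd^2/t},\qquad|\nabla_xp^0_t(x,y)|\ls t^{-(n+1)/2}e^{-cd^2/t},\label{gauss}\\
p_t^V(x,y)-p_t^0(x,y)=-\int_0^t\!\int_Mp_s^0(x,z)V(z)p^V_{t-s}(z,y)\,dz\,ds.\label{duh}
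\end{gather}
If $d$ is less than half the injectivity radius, then
\begin{equation}\label{MP}
p_t^0(x,y)=(1+O(t+d^2))\,\bar p_t(d)+O(t).
\end{equation}
\end{lemma}

Put $B_V=e^{-H_V/\la^2}$. Its spectrum lies in $[0,2]$ for large $\la$. We write $F(B_V)\delta_x$ for the function $F(B_V)(x,\cdot)$, and set
\[\D[F](x)=F(B_V)(x,x)-F(B_0)(x,x).\]
By \eqref{gauss},
\begin{equation}\label{rough}
E_V(\la,x)\ls\|B_V\delta_x\|_2^2\ls\la^n.
\end{equation}
For fixed $k\ge1$, scaling gives
\[\int_0^{k/\la^2}s^{-n/2}e^{-cd^2/s}\,ds\ls\la^{n-2}W_n(\la d)e^{-c'(\la d)^2}.\]
Each ball of radius $1/\la$ carries mass $\ls\la^{2-n}\kappa_V(\la)$ of $|V|$. Covering $M$ by such balls, we obtain, with $d=d_g(x,z)$,
\begin{equation}\label{cover}
\int_0^{k/\la^2}\!\!\int_M(p_s^0+p_s^V)(x,z)|V(z)|\,dz\,ds\ls\la^{n-2}\!\int_MW_n(\la d)e^{-c'(\la d)^2}|V(z)|\,dz\ls\kappa_V(\la).
\end{equation}
Moreover, the region $\la d\ge a\ge1$ contributes $O(a^{-1}\kappa_V(\la))$ to the middle expression.

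\begin{lemma}\label{smooth}
Let $V\in\K(M)$, $\kappa=\kappa_V(\la)$ and $\Omega(x)=\int_M|(B_V-B_0)(x,y)|\,dy$. Then
\begin{equation}\label{Omega}
\Omega(x)\ls\int_0^{\la^{-2}}\!\!\int_Mp_s^0(x,z)|V(z)|\,dz\,ds\ls\kappa.
\end{equation}
For $F\in C^2[0,2]$ we have
\begin{align}
\|F(B_V)B_V\delta_x-F(B_0)B_0\delta_x\|_2&\ls\|F\|_{C^2}\,\kappa\la^{n/2},\label{vec}\\
|\D[s^2F](x)|&\ls\|F\|_{C^2}\,\kappa\la^n.\label{diag}
\end{align}
\end{lemma}

\begin{proof}
Integrating the absolute value of \eqref{duh} in $y$ gives \eqref{Omega}. Hence $\|B_V-B_0\|\ls\kappa$ by Schur's test. In \eqref{duh} with $t=\la^{-2}$, one of the two times is at least $t/2$, so the corresponding kernel is $O(\la^n)$. Thus $|(B_V-B_0)(x,y)|\ls\kappa\la^n$ by \eqref{cover}. Together with \eqref{Omega}, this gives $\|(B_V-B_0)\delta_x\|_2\ls\kappa\la^{n/2}$.

Extend $F$ to a compactly supported $C^2$ function of comparable norm. Since $\|e^{i\tau B_V}-e^{i\tau B_0}\|\le|\tau|\,\|B_V-B_0\|$, Fourier inversion gives
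\[\|F(B_V)-F(B_0)\|\ls\kappa\int|\tau\hat F(\tau)|\,d\tau\ls\kappa\|F\|_{C^2}.\]
Now \eqref{vec} and \eqref{diag} follow from \eqref{rough} and $(s^2F)(B)(x,x)=\langle F(B)B\delta_x,B\delta_x\rangle$.
\end{proof}

For an integer $k\ge2$ let
\[Q_k(r)=\int_0^k\bar p_s(r)\bar p_{k-s}(r)\,ds.\]
Then $0<Q_k(r)\ls W_n(r)e^{-c'r^2}$. As $r\to0$, only times near $0$ and $k$ matter, and
\begin{equation}\label{Qzero}
Q_k(r)\sim2(4\pi k)^{-n/2}G_n(r).
\end{equation}
Here $G_n(r)=r^{2-n}/((n-2)n\omega_n)$ for $n\ge3$, and $G_2(r)=\frac1{2\pi}\log\frac1r$. In particular $Q_k\approx W_n$ on each bounded interval $(0,a]$.

\begin{lemma}\label{born}
For $V\in\K(M)$ and fixed $k\ge2$, uniformly in $x$,
\[\D[s^k](x)=-\la^{2n-2}\int_MQ_k(\la d_g(x,z))V(z)\,dz+o(\la^n\kappa_V(\la)).\]
\end{lemma}

\begin{proof}
Apply \eqref{duh} twice with $t=k/\la^2$ and $y=x$. The remainder is bounded by the integral of
\[p^0_{s_1}(x,z)\,|V(z)|\,p^0_{s_2}(z,z')\,|V(z')|\,p^V_{s_3}(z',x)\]
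over $z,z'$ and $s_1+s_2+s_3=t$. One of the $s_i$ is at least $t/3$. Bound that kernel by $O(\la^n)$ and apply \eqref{cover} to each of the other two. The remainder is therefore $O(\la^n\kappa_V^2)$.

The first order term is $-\int\mathcal Q(x,z)V(z)\,dz$, where $\mathcal Q=\int_0^tp^0_sp^0_{t-s}\,ds$. Write $d=d_g(x,z)$ and fix $a\ge1$. For $\la d\le a$, \eqref{MP} gives $\mathcal Q=(1+o(1))\la^{2n-2}Q_k(\la d)$ uniformly. Both $\mathcal Q$ and $\la^{2n-2}Q_k(\la d)$ are $O(\la^{2n-2}W_n(\la d)e^{-c'(\la d)^2})$, so the region $\la d>a$ contributes $O(a^{-1}\la^n\kappa_V)$ to either integral. Let $\la\to\infty$ and then $a\to\infty$.
\end{proof}

\subsection{Two propositions}
Let $0\le\theta<1$, and let $\kappa=\kappa(\la)>0$ tend to zero. We say that $V\in\K(M)$ has \emph{type $(\kappa,\theta)$} if $\kappa_V(\la)\ls\kappa$ and, in case $\theta>0$, for each $0<r\le1$ there is a decomposition
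\begin{equation}\label{type}
V=V'+V'',\qquad\|V'\|_\infty\ls\kappa\la^2r^\theta,\qquad\|V''\|_1\ls\kappa\la^{2-n}r^{\theta-1}.
\end{equation}

The potentials \eqref{V} lie in the weak space $L^{q,\infty}(M)$. If $V\in L^{q,\infty}$, truncation at height $a$ gives $\|V'\|_\infty\le a$ and $\|V''\|_1\ls a^{1-q}$. Optimizing in $a$, we get
\begin{equation}\label{weak}
\int|Vf|\ls\|f\|_1^{1-1/q}\|f\|_\infty^{1/q},\qquad\text{and in particular}\quad\int_{B(x,r)}|V|\ls r^{n-2+\eta}.
\end{equation}
Summing over dyadic balls shows that $V\in\K(M)$ and $\kappa_V(\la)\ls\la^{-\eta}$. The choice $a=\la^{2-\eta}r^{1/q}$ shows that \emph{every $V\in L^{q,\infty}$ has type $(\la^{-\eta},1/q)$}.

Let $b=e^{-1}$, so that $E_V(\la,x)=\one_{[b,\infty)}(B_V)(x,x)$. Fix $\psi\in C_0^\infty((0,3))$ with $0\le\psi\le1$ and $\psi=1$ on $[\frac14,2]$. For $w>0$ put
\[h_w(s)=\frac2\pi\int_{-\infty}^{(s-b)/w}\frac{dv}{(1+v^2)^2},\qquad F_w=\psi^2h_w.\]

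\begin{proposition}\label{comp}
Let $V$ have type $(\kappa,\theta)$, and let $V_1$ be either $0$ or $V$. For each $A\ge1$ there is $c_0\in(0,1]$ such that the following holds for large $\la$. Suppose that $0<\eps\le1$, that $\kappa\le c_0\eps^{1-\theta}$, and that
\begin{equation}\label{window}
\sup_x\one_{[(1-r)\la^2,(1+r)\la^2]}(H_{V_1})(x,x)\le Ar\la^n\qquad\text{for }\eps\le r\le\tfrac12.
\end{equation}
Then for $\eps\le w\le1$ and $x\in M$,
\[\big|(E_V-E_0)(\la,x)-\D[F_w](x)\big|\ls_A\la^n\Big(\eps+\kappa^2+\kappa w^{1/2}+\kappa w^\theta+\kappa\int_\eps^wy^{\theta-1}dy\Big).\]
\end{proposition}

\begin{proposition}\label{cusp}
If $V$ is as in \eqref{V}, then \eqref{lower} holds for all large $\la$.
\end{proposition}

We first draw two consequences of Proposition \ref{comp}.

\begin{corollary}\label{upper}
If $V$ has type $(\kappa,\theta)$ with $\theta>0$, then
\[\sup_x|E_V(\la,x)-E_0(\la,x)|\ls\la^n\kappa+\min\{R_0^*(2\la),R_V^*(2\la)\}.\]
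If $\theta=0$, the same holds with $\kappa\log(1/\kappa)$ in place of $\kappa$.
\end{corollary}

\begin{proof}
Let $V_1$ be $0$ or $V$. The left side of \eqref{window} is at most $C_nr\la^n+2R^*_{V_1}(2\la)$. Take $A=C_n+2$, let $c_0$ be the corresponding constant, and put
\[\eps=c_0^{-1}\kappa+\la^{-n}R^*_{V_1}(2\la).\]
If $\eps>1$, then $|E_V-E_0|\ls\eps\la^n$ by \eqref{rough}. Otherwise \eqref{window} holds and $\kappa\le c_0\eps\le c_0\eps^{1-\theta}$. Apply Proposition \ref{comp} with $w=1$, and bound $\D[F_1]$ by \eqref{diag}.
\end{proof}

The second consequence is a Tauberian lemma, proved by Karamata's method of polynomial approximation.

\begin{lemma}\label{taub}
Let $V$ have type $(\kappa,\theta)$ with $\theta>0$. Suppose that \eqref{window} holds for $V_1=0$, with a fixed $A$ and with $\eps=\eps(\la)=o(\kappa)$. Let $\la_j\to\infty$ and $x_j\in M$. Let $\Psi$ be a continuous function of polynomial growth on $[0,\infty)$ such that, for every integer $k\ge2$,
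\begin{equation}\label{moment}
-\frac{\la_j^{n-2}}{\kappa(\la_j)}\int_MQ_k(\la_jd_g(x_j,z))V(z)\,dz\longrightarrow k\int_0^\infty e^{-k\sigma}\Psi(\sigma)\,d\sigma.
\end{equation}
Then $\kappa(\la_j)^{-1}\la_j^{-n}(E_V-E_0)(\la_j,x_j)\to\Psi(1)$.
\end{lemma}

\begin{proof}
With $\la=\la_j$, put
\[\mathcal L_j(F)=\kappa^{-1}\la^{-n}\D[F](x_j),\qquad\mathcal L(F)=\int_0^1F'(s)\Psi(-\log s)\,ds.\]
By Lemma \ref{born} and \eqref{moment}, $\mathcal L_j(s^k)\to\mathcal L(s^k)$ for $k\ge2$. By \eqref{diag}, the functionals $F\mapsto\mathcal L_j(s^2F)$ are uniformly bounded on $C^2[0,2]$, and $F\mapsto\mathcal L(s^2F)$ is bounded there too. Polynomials are dense in that space, so $\mathcal L_j(F_w)\to\mathcal L(F_w)$ for each fixed $w$.

Increasing $\eps$ if necessary, we may assume that $\kappa^{1+\theta}\le\eps=o(\kappa)$. Then $\kappa\eps^{\theta-1}\le\kappa^{\theta^2}\to0$, so Proposition \ref{comp} applies. For fixed $0<w\le1$ it gives
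\[\limsup_{j\to\infty}\big|\kappa^{-1}\la^{-n}(E_V-E_0)(\la_j,x_j)-\mathcal L(F_w)\big|\ls w^{1/2}+w^\theta.\]
As $w\to0$, the functions $h_w'$ form an approximate identity at $b$, and $h_w\to0$ uniformly on $[0,\frac14]$. Hence $\mathcal L(F_w)\to\Psi(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{order}}
The bound \eqref{lower} is Proposition \ref{cusp}. Apply Corollary \ref{upper} with $\kappa=\la^{-\eta}$ and take the supremum over the spectral parameter. This gives
\[R_V^*(\la)\ls\la^{n-\eta}+R_0^*(2\la),\qquad R_0^*(\la/2)\ls\la^{n-\eta}+R_V^*(\la).\]
Together with \eqref{lower}, these imply \eqref{twosided} and the equivalence. The last assertion follows from \eqref{weyl}.\qed

\subsection{Proof of Theorem \ref{asym}}
We begin with the profile. We have
\[\int_0^ke^{-s|\xi|^2-(k-s)|\zeta|^2}ds=k\int_0^\infty e^{-k\sigma}\,\frac{\one_{|\zeta|^2\le\sigma}-\one_{|\xi|^2\le\sigma}}{|\xi|^2-|\zeta|^2}\,d\sigma.\]
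Write the two Gaussians in $Q_k$ as Fourier integrals, use this identity, and rescale $\xi,\zeta$ by $\sqrt\sigma$. For $y_0\in\R^n$ we get
\begin{equation}\label{laplace}
\int_{\R^n}Q_k(|y|)\,|y-y_0|^{-2+\eta}dy=k\int_0^\infty e^{-k\sigma}\sigma^{\frac{n-\eta}2}\,\Phi(\sqrt\sigma|y_0|)\,d\sigma.
\end{equation}
When $y_0=0$ all integrands are nonnegative, so this is justified by Tonelli's theorem. Since $\bar p_s\bar p_{k-s}=(4\pi k)^{-n/2}\bar p_{s(k-s)/k}$, the left side then equals
\[(4\pi k)^{-n/2}\,\frac{\Gamma(\frac{n-2+\eta}2)}{\Gamma(\frac n2)}\int_0^k\Big(\frac{4s(k-s)}k\Big)^{\frac\eta2-1}ds<\infty.\]
The right side equals $\Gamma(1+\frac{n-\eta}2)k^{-(n-\eta)/2}\Phi(0)$. This gives the value in \eqref{Phi0}. It also shows that \eqref{Phi} converges absolutely, which justifies \eqref{laplace} for every $y_0$. Thus $\Phi(|y|)$ is the Fourier transform of a nonnegative integrable function of $\xi-\zeta$. So $\Phi$ is continuous, $|\Phi|\le\Phi(0)$, and $\Phi(\infty)=0$.

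It suffices to prove \eqref{profile} along sequences $\la_j\to\infty$, $x_j\in M$ for which $\la_jd_g(x_j,x_0)\to\varrho\in[0,\infty]$. Take $\kappa=\la^{-\eta}$. By \eqref{W}, condition \eqref{window} holds for $V_1=0$ with some $\eps=o(\kappa)$. We verify \eqref{moment} with
\[\Psi(\sigma)=-\gamma\sigma^{\frac{n-\eta}2}\Phi(\sqrt\sigma\varrho),\]
where $\Psi=0$ if $\varrho=\infty$.

Splitting $V_0$ into a bounded function and a function that is small in $L^q$, we find $\kappa_{V_0}(\la)=o(\la^{-\eta})$. So $V_0$ does not contribute to the limit, by \eqref{cover}. For the main part, write $z=\exp_{x_j}(y/\la_j)$. If $\varrho<\infty$, choose the frame at $x_j$ so that $x_0$ lies on the positive first axis, and let $y_0=(\varrho,0,\dots,0)$. The rescaled potentials $(\la_jd_g(z,x_0))^{-2+\eta}$ converge almost everywhere to $|y-y_0|^{-2+\eta}$ if $\varrho<\infty$, and to $0$ if $\varrho=\infty$. They are bounded in $L^{q,\infty}$ with $q>1$, hence uniformly integrable on each annulus $a^{-1}\le|y|\le a$. By \eqref{weak} and the bound on $Q_k$, the complement of this annulus contributes an amount that tends to $0$ as $a\to\infty$, uniformly in $j$. So we may pass to the limit, and \eqref{laplace} gives \eqref{moment}. Lemma \ref{taub} now yields \eqref{profile}.

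If $\sup_x|R_0|=o(\la^{n-\eta})$, then \eqref{W} is immediate, and \eqref{sim} follows from \eqref{profile} and \eqref{Phi0}.\qed

\subsection{Proof of Corollary \ref{torus}}
Let $\mathsf r(m)$ be the number of representations of $m$ as a sum of two squares. Shiu's theorem \cite{Sh} gives, for fixed $\alpha>0$,
\begin{equation}\label{shiu}
\sum_{X\le m\le X+Y}\mathsf r(m)\ls_\alpha Y\qquad\text{if }X\ge2\text{ and }X^\alpha\le Y\le X.
\end{equation}
Indeed, $\mathsf r/4$ is multiplicative and bounded by the divisor function, and $\sum_{p\le X}\mathsf r(p)/(4p)=\log\log X+O(1)$. If $Y\ge1$ and $X\le2Y$, the same bound follows by counting the lattice points in a disc.

Fix $0<\sigma<2-\eta$ and let $Y=3\delta\la+\la^\sigma$. To count the $j\in\mathbb Z^n$ with $\la^2\le|j|^2\le\la^2+Y$, fix the last $n-2$ coordinates in one of $O(\la^{n-2})$ ways. What remains is a sum \eqref{shiu} with $X\le\la^2$, and we can take $\alpha=\sigma/2$. The count is therefore $O(\delta\la^{n-1}+\la^{n-2+\sigma})$. This proves \eqref{W}, and hence (1).

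Part (2) follows from Theorem \ref{asym} and \eqref{lattice}. Part (3) follows from the equivalence in Theorem \ref{order} and Hardy's theorem.\qed

\section{Proof of Proposition \ref{comp}}

Let $\{V_1,V_2\}=\{0,V\}$ and $B_i=B_{V_i}$. Fix $x$, and put $\phi_i=\psi(B_i)\delta_x$ and $\phi=\phi_1$. By \eqref{rough} and \eqref{vec},
\begin{equation}\label{phi}
\|\phi\|_2\ls\la^{n/2},\qquad\|\phi_2-\phi\|_2\ls\kappa\la^{n/2}.
\end{equation}
We shall compare the spectral measures of the single vector $\phi$ with respect to $B_1$ and $B_2$. Constants in this section may depend on $A$.

\subsection{Spectral windows}
Let $X$ be multiplication by $\Omega^{1/2}$, with $\Omega$ as in Lemma \ref{smooth}. The kernel of $B_2-B_1$ is symmetric, so the Cauchy--Schwarz inequality gives $|\langle(B_2-B_1)f,f'\rangle|\le\|Xf\|_2\|Xf'\|_2$. Hence
\begin{equation}\label{factor}
B_2-B_1=XJX\qquad\text{for an operator $J$ with }\|J\|\le1.
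\end{equation}
Let $\Pi_r=\one_{[b-r,b+r]}(B_1)$. We claim that
\begin{equation}\label{Pi}
\|\Pi_r\phi\|_2^2\ls r\la^n,\qquad\|X\Pi_r\|^2\ls\kappa r^\theta\qquad\text{for all }r\ge\eps.
\end{equation}
For $r>\frac1{12}$ this follows from \eqref{phi} and \eqref{Omega}. Let $\eps\le r\le\frac1{12}$. Then $|s-b|\le r$ implies $|1+\log s|\le4r$, so \eqref{window} gives $\sup_z\Pi_r(z,z)\ls r\la^n$. This proves the first bound. It also gives $\|f\|_\infty^2\ls r\la^n\|f\|_2^2$ for $f$ in the range of $\Pi_r$.

If $\theta=0$, the second bound follows from \eqref{Omega}. If $\theta>0$, insert \eqref{type} into the first inequality of \eqref{Omega}. Since $e^{-sH^0}$ is a contraction on $L^1$ and $L^\infty$, we get $\Omega\le\Omega'+\Omega''$ with
\[\|\Omega'\|_\infty\ls\kappa r^\theta,\qquad\|\Omega''\|_1\ls\kappa\la^{-n}r^{\theta-1}.\]
For $f$ in the range of $\Pi_r$ it follows that
\[\|Xf\|_2^2\le\|\Omega'\|_\infty\|f\|_2^2+\|\Omega''\|_1\|f\|_\infty^2\ls\kappa r^\theta\|f\|_2^2.\]
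This proves \eqref{Pi}.

\subsection{Resolvents}
For $\eps\le y\le1$ put
\[T_i=(B_i-b-iy)^{-1},\qquad m_i(y)=\langle T_i\phi,\phi\rangle,\]
where the $i$ in $iy$ is the imaginary unit. Split the spectrum of $B_1$ into the set $|s-b|\le y$ and the sets $r/2<|s-b|\le r$ with $r=2y,4y,\dots$. On the piece labelled by $r\in\{y,2y,\dots\}$, the operator $T_1$ has norm at most $2/r$. Since $\theta<1$, \eqref{Pi} gives
\begin{align*}
\|XT_1X\|&\ls\sum_r\kappa r^{\theta-1}\ls\kappa y^{\theta-1},\\
\|XT_1\phi\|_2+\|XT_1^*\phi\|_2&\ls\sum_r(\kappa r^\theta)^{1/2}r^{-1}(r\la^n)^{1/2}\ls(\kappa\la^ny^{\theta-1})^{1/2},\\
\operatorname{Im}m_1(y)&\ls\sum_ryr^{-2}\cdot r\la^n\ls\la^n.
\end{align*}
We have $\kappa y^{\theta-1}\le\kappa\eps^{\theta-1}\le c_0$. Choose $c_0$ so small that $\|XT_1X\|\le\frac12$.

By \eqref{factor}, $T_2=T_1-T_1XJXT_2$. Hence $\|XT_2\phi\|_2\le2\|XT_1\phi\|_2$, and
\begin{equation}\label{mdiff}
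|m_2(y)-m_1(y)|=|\langle JXT_2\phi,XT_1^*\phi\rangle|\ls\kappa\la^ny^{\theta-1}.
\end{equation}
In particular, the bound on $\operatorname{Im}m_1$ passes to the second operator:
\begin{equation}\label{Im}
\operatorname{Im}m_1(y)+\operatorname{Im}m_2(y)\ls\la^n\qquad(\eps\le y\le1).
\end{equation}

\subsection{The sharp cutoff}
Let $\chi_y=\one_{[b,\infty)}-h_y$. Directly from the definition of $h_y$,
\begin{equation}\label{chi}
|\chi_y(s)|\le\frac{y^2}{(s-b)^2+y^2}=y\operatorname{Im}\frac1{s-b-iy}\le1,
\end{equation}
and
\[h_y(s)=\frac12+\frac1\pi\arctan\frac{s-b}y+\frac y\pi\operatorname{Re}\frac1{s-b-iy}.\]
The $y$-derivative of the arctangent is $-\operatorname{Re}(s-b-iy)^{-1}$. Since $\chi_w=\chi_\eps+h_\eps-h_w$, we obtain the following form of Pleijel's formula:
\[\langle\chi_w(B_i)\phi,\phi\rangle=\langle\chi_\eps(B_i)\phi,\phi\rangle+\frac1\pi\operatorname{Re}\Big(\int_\eps^wm_i(y)\,dy+\eps m_i(\eps)-wm_i(w)\Big).\]
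The first term on the right is $O(\eps\la^n)$ by \eqref{chi} and \eqref{Im}. Subtracting the two formulas and using \eqref{mdiff}, we get
\begin{equation}\label{same}
\big|\langle(\chi_w(B_2)-\chi_w(B_1))\phi,\phi\rangle\big|\ls\la^n\Big(\eps+\kappa w^\theta+\kappa\int_\eps^wy^{\theta-1}dy\Big).
\end{equation}

It remains to replace $\phi$ by $\phi_2$ in the term with $B_2$. By \eqref{chi} and \eqref{Im}, $\|\chi_w(B_2)\phi\|_2^2\le w\operatorname{Im}m_2(w)\ls w\la^n$. So \eqref{phi} gives
\begin{equation}\label{change}
\big|\langle\chi_w(B_2)\phi_2,\phi_2\rangle-\langle\chi_w(B_2)\phi,\phi\rangle\big|\ls\la^n(\kappa w^{1/2}+\kappa^2).
\end{equation}
Finally, $\psi=1$ on $[b,2]$, so
\[\langle\chi_w(B_i)\phi_i,\phi_i\rangle=E_{V_i}(\la,x)-F_w(B_i)(x,x).\]
The proposition follows from \eqref{same} and \eqref{change}.\qed

\section{Proof of Proposition \ref{cusp}}

We test $E_V(\la,\cdot)$ against a function of mean zero that is concentrated at $x_0$ and oscillates at frequency $K\la$, for a large constant $K$. We need the standard semiclassical description of functions of the Laplacian.

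\begin{lemma}[{\cite[Proposition 2.1]{BuGT}, \cite[Section 14.3]{Zw}}]\label{pdo}
Let $f\in C_0^\infty(\R)$ and $N\ge1$. Fix a point of $M$ and a chart around it. For $x$ in a neighborhood of that point and all $y\in M$,
\[f(H^0/\la^2)(x,y)=\tilde\chi(y)\la^n\int e^{i\la(x-y)\cdot\xi}a_\la(x,\xi)\,d\xi+O_{C^2}(\la^{-N}).\]
Here $\tilde\chi$ is smooth and supported in the chart, and $a_\la$ stays in a bounded subset of $C_0^\infty(\R^{2n})$.
\end{lemma}

We apply this to $S=\psi(B_0)$, with $N=n$. Integration by parts gives
\begin{equation}\label{Sker}
|\nabla_x^jS(x,y)|\ls\la^{n+j}(1+\la d_g(x,y))^{-n-1},\qquad j=0,1,2.
\end{equation}

\subsection{Splitting the eigenfunctions}
Consider the vector-valued function $u=(e_k)_{\nu_k\le\la^2}$, with the Euclidean norm on its values. Then $|u|^2=E_V(\la,\cdot)$ and $\Delta_gu=Vu-\Lambda u$, where $\Lambda=\operatorname{diag}(\nu_k)$ has norm at most $\la^2$. Corollary \ref{upper} and \eqref{weyl} give
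\begin{equation}\label{size}
|u|^2=c_n\la^n+o(\la^n)\qquad\text{uniformly on }M.
\end{equation}
Put $u^\flat=Su$ and $u^\sharp=u-Su$. The components of $u^\sharp(x)$ are the numbers $\langle e_k,\psi(B_V)\delta_x-\psi(B_0)\delta_x\rangle$. Thus Bessel's inequality, \eqref{vec} and \eqref{Sker} give
\begin{equation}\label{split}
|u^\sharp|\ls\la^{\frac n2-\eta},\qquad|\nabla^ju^\flat|\ls\la^{\frac n2+j}\quad(j=0,1,2).
\end{equation}
By \eqref{Sker} and \eqref{weak}, $|S(Vu)|\ls\la^{\frac n2+2-\eta}$. Since $S$ commutes with $\Delta_g$,
\begin{equation}\label{lap}
\Delta_gu^\sharp=Vu-S(Vu)-\Lambda u^\sharp=Vu+O(\la^{\frac n2+2-\eta}).
\end{equation}
Insert this into the identity $u^\sharp=B_0u^\sharp-\int_0^{\la^{-2}}e^{-sH^0}\Delta_gu^\sharp\,ds$ and use the gradient bound in \eqref{gauss}. For almost every $x$ we get
\begin{equation}\label{grad}
|\nabla u^\sharp(x)|\ls\la^{\frac n2+1-\eta}+\la^{\frac n2}\int_0^{\la^{-2}}\!\!\int_Ms^{-\frac{n+1}2}e^{-cd_g(x,y)^2/s}|V(y)|\,dy\,ds.
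\end{equation}

\subsection{The test function}
Use normal coordinates centered at $x_0$. Let $\chi$ be a smooth cutoff, equal to $1$ near $0$ and supported where Lemma \ref{pdo} applies. Let $\Theta\ne0$ be a radial Schwartz function such that $\hat\Theta\ge0$ is supported in $\{1\le|\zeta|\le2\}$. For $K\ge1$ put
\[\mu=K\la,\qquad\vartheta(x)=\mu^{n-2}\Theta(\mu x)\chi(x).\]
Below, implicit constants in $\ls$ and $O(\cdot)$ are independent of $K$ unless indicated, and $o(\cdot)$ refers to $\la\to\infty$ with $K$ fixed. We have
\[\|\vartheta\|_1\ls\mu^{-2},\qquad\|\vartheta\|_\infty\ls\mu^{n-2},\qquad\|\Delta_g\vartheta\|_1\ls1.\]
By \eqref{weak}, $\int|\vartheta V|\ls\mu^{-\eta}$. Approximating $V_0$ in $L^q$ by bounded functions gives $\int|\vartheta V_0|=o(\mu^{-\eta})$. Hence
\begin{equation}\label{main}
\int_M\vartheta V=(\gamma c_\Theta+o(1))\mu^{-\eta},\qquad c_\Theta=\frac{C_{n,\eta}}{(2\pi)^n}\int\hat\Theta(\zeta)|\zeta|^{-n+2-\eta}d\zeta>0.
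\end{equation}

The function $y\mapsto\int|\vartheta(x)|s^{-n/2}e^{-cd_g(x,y)^2/s}dx$ has $L^1$ norm $\ls\mu^{-2}$ and $L^\infty$ norm $\ls\mu^{-2}\min(\mu^2,s^{-1})^{n/2}$. So \eqref{grad} and \eqref{weak} give
\begin{equation}\label{gradint}
\begin{aligned}
\int_M|\vartheta||\nabla u^\sharp|&\ls\mu^{-2}\la^{\frac n2}\Big(\la^{1-\eta}+\int_0^{\la^{-2}}s^{-\frac12}\min(\mu^2,s^{-1})^{1-\frac\eta2}ds\Big)\\
&\ls K^{-1-\frac\eta2}\la^{\frac n2-1-\eta}.
\end{aligned}
\end{equation}
In the last step we used $\min(\mu^2,s^{-1})\le\mu s^{-1/2}$.

\subsection{Conclusion}
Let $I=\int_M(\Delta_g\vartheta)|u|^2$. Since $\Delta_g\vartheta$ has mean zero,
\begin{equation}\label{I}
|I|\ls\sup_x|R_V(\la,x)|.
\end{equation}
We expand $|u|^2=|u^\flat|^2+2u^\flat\cdot u^\sharp+|u^\sharp|^2$. By \eqref{split}, the last term contributes $O(\la^{n-2\eta})$ to $I$.

The first term contributes $\int\vartheta\,\Delta_g|u^\flat|^2$. By Lemma \ref{pdo}, on the support of $\chi$ we have
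\[u^\flat(x)=\la^n\int e^{i\la x\cdot\xi}a_\la(x,\xi)U(\xi)\,d\xi+O_{C^2}(\la^{-n/2}),\qquad|U|\ls\la^{n/2},\]
and $a_\la$ is supported in $\{|\xi|\le C_0\}$ for a fixed $C_0$. The terms containing the remainder contribute $O(1)$. In the other term, write $\Theta(\mu x)$ as a Fourier integral. The integral in $x$ then has the linear phase $\la x\cdot(K\zeta+\xi+\xi')$, with $|\zeta|\ge1$ and $|\xi|,|\xi'|\le C_0$. Its amplitude is compactly supported, and all of its $x$-derivatives are bounded by a fixed power of $\la$. If $K\ge2C_0+1$, integration by parts shows that this term is $O_K(1)$. So $|u^\flat|^2$ contributes $o(\la^{n-\eta})$.

For the middle term, \eqref{split}, \eqref{lap} and \eqref{gradint} give
\begin{align*}
\int_M(\Delta_g\vartheta)\,u^\flat\cdot u^\sharp&=\int_M\vartheta\,\big(u^\flat\cdot\Delta_gu^\sharp+2\nabla u^\flat\cdot\nabla u^\sharp+\Delta_gu^\flat\cdot u^\sharp\big)\\
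&=\int_M\vartheta V\,u^\flat\cdot u+O\big((K^{-2}+K^{-1-\frac\eta2})\la^{n-\eta}\big).
\end{align*}
By \eqref{size} and \eqref{split}, $u^\flat\cdot u=c_n\la^n+o(\la^n)$ uniformly. Using \eqref{main}, we conclude that
\[I=\la^{n-\eta}\big(2c_n\gamma c_\Theta K^{-\eta}+O(K^{-1-\frac\eta2})+o(1)\big).\]
Since $\eta<2$, we have $1+\frac\eta2>\eta$. Fix $K$ so large that the first term dominates the second. Then $|I|\gs\la^{n-\eta}$ for all large $\la$, and \eqref{I} completes the proof.\qed

\section{Proof of Theorems \ref{kato} and \ref{border}}

\subsection{Proof of Theorem \ref{kato}}
Every nonzero $V\in\K(M)$ has type $(\kappa_V,0)$, so the upper bound is contained in Corollary \ref{upper}.

For the lower bound we use the heat kernel, in the spirit of \cite{JP}. Suppose that $V$ has one sign. Since $Q_5\approx W_n$ on $(0,1]$, Lemma \ref{born} gives a point $x=x(\la)$ with $|\D[s^5](x)|\gs\kappa\la^n$. The function $s^3$ is a limit in $C^2[0,2]$ of smooth functions vanishing near $0$. By \eqref{diag}, there is therefore a fixed smooth $F$, vanishing near $0$, with $|\D[F](x)|\gs\kappa\la^n$. The function $f(\sigma)=F(e^{-\sigma})$ vanishes for $\sigma\ge C^2$, say. Integration by parts gives
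\[\D[F](x)=-\int_{\la^{-2}}^{C^2}f'(\sigma)\,(E_V-E_0)(\la\sqrt\sigma,x)\,d\sigma+O(\la^{-2}),\]
where the error accounts for the energies below $1$. Some ball of radius $1/\la$ carries mass $\gs\la^{-n}$ of $|V|$, so $\kappa\la^n\gs\la^{n-2}\ge1$ and the error is negligible. The integral is $O(R_V^*(C\la)+R_0^*(C\la))$, which proves the claim.\qed

\subsection{Proof of Theorem \ref{border}}
We use the following standard facts on slow variation \cite[Theorem 1.5.6 and Proposition 1.5.9b]{BiGT}; for $n=2$ the second reference is applied twice. First,
\begin{equation}\label{potter}
\ell(r)\ls\ell(r')\,(r/r')^{1/2}\qquad\text{for }0<r'\le r\le\operatorname{diam}M.
\end{equation}
Second, $L$ is slowly varying at infinity, $L\to0$, and $\ell(1/\la)=o(L(\la))$. For $n=2$ we also have $\int_0^{1/\la}\ell(r)\,dr/r=o(L(\la))$.

Let $v(r)=r^{-2}\ell(r)$, so that $|V|\ls v(d_g(\cdot,x_0))$. By \eqref{potter}, $v(r)\ls v(r')$ for $r'\le r$. Hence, for every nonincreasing $\varphi\ge0$,
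\[\varphi(d_g(x,z))\,v(d_g(x_0,z))\ls(\varphi v)(d_g(x,z))+(\varphi v)(d_g(x_0,z)).\]
Taking for $\varphi$ the truncated weights in the definitions of $\K(M)$ and $\kappa_V$, we find that $V\in\K(M)$ and $\kappa_V(\la)\ls L(\la)$.

Given $0<r\le1$, let $a=r^{-1/n}$, and let $V''$ be the restriction of $V$ to the ball $B(x_0,a/\la)$. By \eqref{potter},
\[\|V'\|_\infty\ls\la^2\ell(1/\la)a^{-\frac32},\qquad\|V''\|_1\ls\la^{2-n}\big(\kappa_V(\la)+\ell(1/\la)a^{n-\frac32}\big).\]
So $V$ has type $(L,\frac3{2n})$. Since $\la^{-1}=o(L(\la))$, Corollary \ref{upper} and \eqref{weyl} give $\sup_x|R_V|\ls\la^nL$. Also, \eqref{weyl} shows that \eqref{window} holds for $V_1=0$ with $\eps=\la^{-1}=o(L)$.

We now check \eqref{moment} with $x_j=x_0$ and $\kappa=L$. Write $d=d_g(\cdot,x_0)$. By the definition of $L$,
\[\la^{n-2}\int_{|y|<1/\la}G_n(\la|y|)\,v(|y|)\,dy=L(\la).\]
Fix a small $\delta>0$. By \eqref{potter}, the region where the distance to the center exceeds $\delta/\la$ contributes $O_\delta(\ell(1/\la))=o(L)$, both to this integral and to $\la^{n-2}\int Q_k(\la d)V$. On the remaining region we use \eqref{Qzero}. Letting $\la\to\infty$ and then $\delta\to0$, we get
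\[-\frac{\la^{n-2}}{L(\la)}\int_MQ_k(\la d)V\longrightarrow-2\gamma(4\pi k)^{-n/2}=k\int_0^\infty e^{-k\sigma}\big(-2\gamma c_n\sigma^{n/2}\big)\,d\sigma.\]
Lemma \ref{taub} and \eqref{weyl} now give $R_V(\la,x_0)\sim-2\gamma c_n\la^nL(\la)$.

Finally, let $\omega(\la)\to0$. Choose $1>\eta_1>\eta_2>\cdots\to0$ such that $\omega(\la)\le4^{-j}$ whenever $\log\la\ge1/\eta_j$. Put
\[\ell(r)=\sum_{j\ge1}2^{-j}\eta_j^m\,r^{\eta_j},\]
with $m=1$ for $n\ge3$ and $m=2$ for $n=2$. As $r\to0$, each term is negligible compared with the next one. Hence $r\ell'(r)/\ell(r)\to0$, and $\ell$ is slowly varying. Moreover, $L(\la)$ is a positive constant times $\sum_j2^{-j}\la^{-\eta_j}$. If $1/\eta_j\le\log\la\le1/\eta_{j+1}$, the term with index $j+1$ gives $L(\la)\gs2^{-j}\ge2^j\omega(\la)$. Thus $L/\omega\to\infty$, and $V=d^{-2}\ell(d)$ has the required property.\qed

\end{document}
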